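\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{exem}[subsection]{Example}
\numberwithin{equation}{subsection}

\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mK}{{\mathbb K}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\co}{{\mathscr O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oF}{\overline{F}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\rC}{{\rm C}}
\newcommand{\rH}{{\rm H}}
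\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Ranks of sheaves with prescribed microlocal support]
{The ranks of \'etale sheaves on a trait\\ with prescribed microlocal support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abbes and Saito attached to a wildly ramified \'etale sheaf on a complete trait
of characteristic $p>0$ a logarithmic microlocal support, and computed it in
rank one. By a theorem of Saito, it is a finite set of differential forms in
every rank. We determine, for every form, the exact set of ranks of the sheaves
whose support is the Galois orbit of this form. For odd $p$, these ranks are
the sums of degrees of extensions over which the form is defined and becomes
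the differential of a Witt vector. For $p=2$ there is one further condition,
which we also determine. As a consequence, a form whose differential has rank
$2s$ always occurs with a multiplicity divisible by $p^s$.
\end{abstract}

\keywords{Local fields, wild ramification, \'etale sheaves, refined Swan
conductor, Cartier operator, Legendre transformation.}
\subjclass[2020]{primary 11S15, secondary 14F20}

\maketitle

\section{Introduction}

This article concerns the relation between the rank of an \'etale sheaf in
characteristic $p>0$ and its characteristic variety in codimension one. Let $K$
be a complete discrete valuation field of characteristic $p$ whose residue field
$F$ is finitely generated over a perfect field. Abbes and Saito \cite{aml}
associate with a sheaf $V$ on $\Spec(K)$, with a single logarithmic slope $r>0$,
the support ${\tt C}^{\log}_r(V)$ of its microlocalization. It lies in a space
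of twisted logarithmic differential forms, and their isogeny conjecture predicts
that it is a finite set of nonzero forms. Their main theorem proves this in rank
one, by identifying the support with the opposite of Kato's refined Swan
conductor (\cite{aml} 9.11). Together with Kato's results \cite{kato89}, it also
says exactly which forms occur in rank one: they are the leading terms of the
differentials ${\rm F}^md(x)$ of Witt vectors (\cite{aml} 10.14).

The isogeny conjecture was later proved in every rank by Saito \cite{saito09};
see also \cite{clean}. He extended the description of the graded quotients of
the ramification filtration to mixed characteristic and to the non-logarithmic
setting \cite{saito12,saito17,saito23}, and Xiao \cite{xiao} recovered the forms
from $p$-adic differential modules. Computations for coverings of degree $p^3$
are in \cite{zhang}. To our knowledge, the second half of the rank one result,
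the list of the forms that occur in a given rank, has had no counterpart in
higher rank. We establish it here, for all ranks, all slopes and all primes $p$.

Let $\tK=F[t,t^{-1}]$ be the graded ring of $K$. A twisted form $\omega$ of slope
$r$ is a differential form on $\tK$ whose coefficients are algebraic over $\tK$
and homogeneous of degree $-r$. The coefficients generate a finite graded
extension $E$ of $\tK$, and $\omega$ defines a form $\lambda\in\Omega^1_E$. One
may think of $\Spec(E)$ as the subvariety of the cotangent bundle defined by
$\omega$, and of $\lambda$ as the restriction of the Liouville form. We say that
a finite graded extension of $E$ {\em splits} $\omega$ if $\lambda$ becomes a
sum of forms $x^{p^j-1}dx$ over it. Our main result \eqref{main} states that,
for odd $p$, {\em an integer is the rank of a sheaf whose support is the Galois
orbit of $\omega$ if and only if it is a sum of degrees over $\tK$ of splitting
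fields}. For $p=2$ this statement is false \eqref{example}. The theorem also
covers that case: one must discard the splitting fields other than $E$ whose
ramification index $e$ satisfies $er\leq 2$.

It follows that the rank is a multiple of $[E:\tK]$. The quotient, or
multiplicity, is divisible by $p^s$ if $d\lambda$ has rank $2s$, and it can be
prime to $p$ only if $E$ itself splits $\omega$ \eqref{cor1}. Characteristic
varieties in characteristic $p$ need not be Lagrangian (see \cite{bei}), and
this divisibility takes the place of the involutivity theorem \cite{gabber}.
When $F$ is separably closed and $p$ is odd, the possible ranks are the multiples
of a single integer, which we compute in the case of surfaces \eqref{cor2}.

The proof has three steps. We first reduce to the case $E=\tK$ by a sequence of
Legendre transformations. They are versions with parameters of Laumon's local
Fourier transformation \cite{laumon}, whose relation with the Legendre
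transformation is due, for perfect residue fields, to Fu \cite{fu} and to Abbes
and Saito \cite{lft}. Their effect on ranks is given by the formula of Deligne
and Kato \cite{kato87}, in the form found by Hu \cite{hu}. Next, we lift a
splitting field to a separable extension of $K$ with small ramification, and
induce a character from it. Finally, we attach a splitting field to every
primitive representation, starting from the description of such representations
by symplectic modules, which goes back to Rigby and Koch \cite{rigby,koch}.
We do not treat the non-logarithmic support, nor mixed characteristic.

The first part of the article is algebraic and deals with forms on graded
fields. In the second part, Section \ref{sec-taylor} recalls the results that we
use from ramification theory, and Section \ref{sec-main} contains the
statements. The three steps are carried out in Sections \ref{sec-leg},
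\ref{sec-cons} and \ref{sec-prim}. Section \ref{sec-two} gives the additional
arguments for $p=2$. The proof is assembled in Section \ref{sec-proof}, except
for perfect residue fields, which are treated in the last section.

\part{Graded fields}

\section{Witt-exact forms}

\subsection{}\label{gf}
A {\em graded field} is a $\mQ$-graded ring $E=E_0[t,t^{-1}]$, where $E_0$ is a
field of characteristic $p$ with $[E_0:E_0^p]<\infty$ and $t$ is homogeneous of
some degree $\varepsilon(E)>0$. Extensions and subfields are graded, and
$p$-bases consist of homogeneous elements. Degrees of extensions, inseparable
degrees $[\ :\ ]_i$, separability and transcendence refer to the fields of
fractions. A finite extension $E'$ of $E$ is {\em ramified} if
$\varepsilon(E')<\varepsilon(E)$.

If $z_1,\dots,z_d$ is a $p$-basis of $E$, the module $\Omega_E$ of absolute
differentials is free on the forms $\dlog z_i$, which have degree $0$. The
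integer $d$ does not change under finite extensions. We use multi-index notation
for monomials.

\subsection{}\label{we}
Let $Q$ be a graded field, or a field of characteristic $p$ with a finite
$p$-basis. We call a form $\lambda\in\Omega_Q$ {\em Witt-exact} if it is a sum
of forms $x^{p^j-1}dx$ with $x\in Q$ and $j\geq0$. Let $\rC$ be the Cartier
operator. Its kernel is $dQ$, and $\rC(x^{p^{j+1}-1}dx)=x^{p^j-1}dx$. Hence
$\lambda$ is Witt-exact if and only if the iterates $\rC^j\lambda$ are all
defined and vanish for large $j$. In particular, a form that becomes Witt-exact
over a finite separable extension is Witt-exact.

Let $w_1,\dots,w_d$ be a $p$-basis of $Q$. Every Witt-exact form is a finite sum
\begin{equation}\label{normal}
\lambda=\sum_{j\geq0}\ \sum_{J\neq0}(c_{j,J}^p\,w^J)^{p^j}\dlog w^J,
\qquad c_{j,J}\in Q,\quad J\in\{0,\dots,p-1\}^d .
\end{equation}
This is clear for exact forms, and follows in general by induction using $\rC$
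(cf.\ \cite{aml} 10.10). The additive subgroups $(Q^pw^J)^{p^j}$ of $Q$, for
$j\geq0$ and $J\neq0$, form a direct sum. So the coefficient of $\dlog w_i$ in
$\lambda$ determines the $c_{j,J}$ with $J_i\neq0$. If $Q$ is graded and
$\lambda$ is homogeneous, the $c_{j,J}$ are homogeneous.

\subsection{}\label{kappa}
Let $E'$ be a finite purely inseparable extension of a graded field $E$, and
$z_1,\dots,z_d$ a $p$-basis of $E$. We number it so that $z_1,\dots,z_m$ is a
$p$-basis of $EE'^p$ over $E'^p$. Then $\Omega_{E'/E}$ has rank $d-m$. For $i>m$
we write
\begin{equation}\label{rel}
z_i=\sum_Iz^Ic_{i,I}^p,
\end{equation}
where the $z^I$ are monomials in $z_1,\dots,z_m$, the $c_{i,I}\in E'$ are
homogeneous, and all terms have the same degree. The elements
\[
\kappa_i=z_i\dlog z_i-\sum_Iz^Ic_{i,I}^p\dlog z^I\qquad(m<i\leq d)
\]
form a basis of the kernel of $EE'^p\otimes_E\Omega_E\to\Omega_{E'}$.

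\begin{lem}\label{phase}
In the situation of \eqref{kappa}, let $\omega\in\Omega_E$ be a form of degree
$-r$ that becomes Witt-exact over $E'$. Then, in $E'\otimes_E\Omega_E$, it is a
finite sum
\begin{equation}\label{phase1}
\omega=\sum_\alpha a_\alpha^{p^{j_\alpha}}\dlog z^{I_\alpha},
\qquad a_\alpha=z^{I_\alpha}c_\alpha^p,
\end{equation}
where $I_\alpha\in\mZ^d$, $j_\alpha\geq0$, $c_\alpha\in E'$ is homogeneous and
nonzero, and $p^{j_\alpha}\deg a_\alpha=-r$.
\end{lem}

Complete $z_1,\dots,z_m$ to a $p$-basis of $E'$. The image of $\omega$ in
$\Omega_{E'}$ is a combination of $\dlog z_1,\dots,\dlog z_m$, so its expression
\eqref{normal} involves only monomials in $z_1,\dots,z_m$. After subtracting a
sum of the shape \eqref{phase1}, we are left with an element of the kernel
described in \ref{kappa}. This element is a sum of homogeneous terms
$z^Jc^p\kappa_i$ with $c\in E'$. By \eqref{rel},
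\[
z^Jc^p\kappa_i=z^Jz_ic^p\dlog(z^Jz_i)-\sum_Iz^{I+J}(cc_{i,I})^p\dlog z^{I+J},
\]
which has the required shape.

\section{Splitting fields}

\begin{defi}\label{split}
Let $E$ be a graded field, $r$ a positive integral multiple of $\varepsilon(E)$,
and $\lambda\in\Omega_E$ a form of degree $-r$.

{\rm (i)} The {\em level} of a finite extension $E'$ of $E$ is the integer
$n(E')=r/\varepsilon(E')$.

{\rm (ii)} We call $E'$ a {\em splitting field} of $\lambda$ if the image of
$\lambda$ in $\Omega_{E'}$ is Witt-exact.

{\rm (iii)} A splitting field $E'$ is {\em admissible} if $p$ is odd, or
$n(E')\geq3$, or $E'=E$.
\end{defi}

These notions depend only on $\lambda$ modulo exact forms. We keep this notation
in the rest of the section.

\begin{lem}\label{conv}
Let $E'$ be a splitting field of $\lambda$.

{\rm (i)} If $E'/E$ is purely inseparable of degree $p$ and $n(E')=1$, then
$\lambda$ has a ramified splitting field of degree $p$.

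{\rm (ii)} Suppose that $\lambda$ is not Witt-exact. For every $j\geq1$, it has a
splitting field of degree $j[E':E]$ and of level at least $2j$.
\end{lem}

(i) We have $E'=E(f^{1/p})$ with $f\in E_0$. Since $E'$ has no nonzero element of
degree $-r/p$, the image of $\lambda$ is an exact form $dx$. It vanishes in
$\Omega_{E'/E}$, so $x\in E$. Hence $\lambda=dx+a\,df=d(x+af)-f\,da$ in
$\Omega_E$, with $a\in E$ of degree $-r$. If $a\neq0$ we take $E(a^{1/p})$. If
$a=0$, any ramified extension of degree $p$ will do.

(ii) The extension $E'/E$ is not separable \eqref{we}. So $E'$ is purely
inseparable of degree $p$ over an intermediate field. By (i), applied over this
field, we may assume $n(E')\geq2$. We then adjoin a $j$-th root of an element of
degree $\varepsilon(E')$.

\begin{prop}\label{index}
{\rm (i)} The greatest common divisor of the degrees over $E$ of the splitting
fields of $\lambda$ is a power $p^{\mu(\lambda)}$ of $p$. It is unchanged if only
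admissible splitting fields are used.

{\rm (ii)} If the alternating form $d\lambda$ has rank $2s$, then
$s\leq\mu(\lambda)\leq d$. We have $\mu(\lambda)=0$ if and only if $\lambda$ is
Witt-exact.

{\rm (iii)} If $E_0$ is separably closed, there is a splitting field of degree
$p^{\mu(\lambda)}$. If moreover $d=2$, then $\mu(\lambda)\leq1$.
\end{prop}

The field $E^{1/p}$ splits $\lambda$ and has degree $p^d$. With \ref{conv}(ii),
this gives (i) and the upper bound in (ii). An extension of degree prime to $p$
is separable, which gives the last assertion of (ii). Let $E'$ be a splitting
field, and $c$ the rank of $\Omega_{E'/E}$. Then $p^c=[E':EE'^p]$ divides
$[E':E]$. The kernel of $E'\otimes\Omega_E\to\Omega_{E'}$ has rank $c$, and
$d\lambda$ lies in the ideal that it generates in the exterior algebra. Hence
$s\leq c$, and (ii) follows.

Suppose that $E_0$ is separably closed. The homogeneous components of $E'$ whose
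degrees lie in $\varepsilon(E)\mZ[1/p]$ form an extension of $E$ of $p$-power
degree, over which $E'$ has degree prime to $p$. This extension is again a
splitting field, whence the first assertion of (iii).

Let now $d=2$, and suppose that $\lambda$ is not Witt-exact. If $\lambda$ is
closed, it has the same splitting fields as $\rC\lambda$, which is nonzero of
degree $-r/p$. After finitely many such replacements we have $d\lambda\neq0$.
Write $\lambda=t^{-n}(\alpha+\beta\dlog t)$ with $\alpha\in\Omega_{E_0}$ and
$\beta\in E_0$. If $p\nmid n$, then $\lambda$ becomes $-d(\beta t^{-n})/n$ over
$E_0^{1/p}[t,t^{-1}]$. If $p\mid n$, then $d\beta\neq0$, and we can write
$\rC\alpha=h\,d\beta$. Choose $g\in E_0$ with $g=g^p+h^p\beta^{p-1}$, and put
$\gamma=g\dlog\beta$. Then $\rC\gamma=\gamma$ and $\rC(\beta\gamma)=\rC\alpha$.
By Cartier's theorem, $\gamma=\dlog c$ for some $c\in E_0^\times$, and
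$\alpha-\beta\gamma$ is exact. Over $E((ct)^{1/p})$, the form $\lambda$ becomes
$t^{-n}(\alpha-\beta\gamma)$, which is exact.

\part{Ranks and microlocal supports}

\section{Notation and conventions}

\subsection{}\label{lf}
A {\em local field} is a field $K$ of characteristic $p$, complete for a
nontrivial discrete valuation $v\colon K^\times\to\mQ$, whose residue field $F$
is separable algebraic over a finitely generated extension of a perfect field
$k$. We do not normalize $v$, and extensions of local fields preserve $v$. Let
$\oK$ be an algebraic closure of $K$, $\oF$ its residue field, $G$ the absolute
Galois group of $K$ and $P$ its wild inertia subgroup. We denote by $G^r$ and
$G^{r+}$ the {\em logarithmic} ramification groups of \cite{as}, with $r$
measured by $v$.

We write $\tK$ for the graded field associated with $K$, $\tilde y$ for the
initial form of $y\in K^\times$, and $\bE$ for the graded ring of $\oK$. If $L/K$
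is finite, then $[\tL:\tK]=[L:K]$. The functor $L\mapsto\tL$ identifies the
finite tame extensions of $K$ with the finite separable extensions of $\tK$.

\subsection{}\label{coord}
{\em Coordinates} on $K$ are elements $z_1,\dots,z_d$ of $K^\times$ whose initial
forms are a $p$-basis of $\tK$. For every power $q$ of $p$, the monomials $z^I$
with $0\leq I_i<q$ then form an orthogonal basis of $K$ over $K^q$. The forms
$\dlog z_i$ are a basis of $\Omega_K$. The valuation of an element of
$\oK\otimes_K\Omega_K$ is the least valuation of its coefficients in this basis.
It does not depend on the coordinates, and the graded module of $\Omega_K$ is
$\Omega_{\tK}$. The same applies to $2$-forms. Neither $d$ nor the passage to an
extension of $K$ lowers valuations.

For a rational number $r>0$, let $\Theta_r^*$ be the component of degree $-r$ of
$\bE\otimes_{\tK}\Omega_{\tK}$. It is the space of twisted forms denoted by
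$\overline\Theta{}^{\tt t}_r(\oF)$ in \cite{aml}. For $\omega\in\Theta_r^*$, we
denote by $\tK(\omega)$ the extension of $\tK$ generated by the coefficients of
$\omega$, and by $\hat\omega$ a lift of $\omega$ to $\oK\otimes\Omega_K$. If
$\tK(\omega)$ is equal to $\tK$ (resp.\ purely inseparable over it), we choose
the coefficients of $\hat\omega$ in $K$ (resp.\ in its perfection).

\begin{lem}\label{lead}
If $\theta\in\Omega_K$ is Witt-exact and $v(\theta)\geq-r$, then its class in the
component of degree $-r$ of $\Omega_{\tK}$ is Witt-exact.
\end{lem}

Write $\theta$ as in \eqref{normal}, using coordinates as the $p$-basis. The
initial forms of the terms $(c_{j,J}^pz^J)^{p^j}$ lie in subgroups of $\tK$ that
form a direct sum, so they cannot cancel. Each term therefore has valuation at
least $-r$, and the lemma follows.

\subsection{}\label{sheaves}
Let $\Lambda$ be an algebraic closure of $\mF_\ell$, with $\ell\neq p$. A {\em
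sheaf} on a ring is a locally constant \'etale sheaf of finite dimensional
$\Lambda$-vector spaces on its spectrum, defined over a finite subfield of
$\Lambda$. We identify sheaves on $K$ with representations of $G$, and sheaves on
an $\mF_p$-algebra with sheaves on its perfection.

Fix an injective character of $\mQ_p/\mZ_p$ with values in $\Lambda^\times$. For
an element $a$ of an $\mF_p$-algebra, let $\cL_j(a)$ be the Artin--Schreier--Witt
sheaf of rank one attached to the Witt vector $[a]=(a,0,\dots,0)$ of length
$j+1$. We put $\cL(a)=\cL_0(a)$.

\section{Specialization and Taylor expansion}\label{sec-taylor}

\subsection{}\label{taylor}
Let $K$ be a local field with coordinates $z_1,\dots,z_d$, and $r>0$ a rational
number. For a finite extension $L$ of $K$, let $\cA_L$ be the ring of the series
$\sum c_IU^I\in L[[U_1,\dots,U_d]]$ such that $v(c_I)+r|I|$ tends to infinity.
It is complete for the Gauss valuation with $v(U_i)=r$. A property of a sheaf on
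$\cA_K$ holds {\em geometrically} if it holds over $\cA_L$ for some $L$.

The maps $\sum c_I^qz^I\mapsto\sum c_I^qz^I(1+U)^I$, taken modulo
$(U_1^q,\dots,U_d^q)$, define a homomorphism $\tau\colon K\to K[[U]]$. By
orthogonality, $\tau(y)/y$ has integral coefficients for $y\neq0$. Hence $\tau$
takes its values in $\cA_K$, and
\begin{equation}\label{tay1}
v\bigl(\tau(y)/y-1\bigr)\geq r,\qquad
v\bigl(\tau(y)/y-1-\dlog y\cdot U\bigr)\geq2r .
\end{equation}
Here $\rho\cdot U=\sum\rho_iU_i$ for $\rho=\sum\rho_i\dlog z_i$.

The sheaf $\cL(\rho\cdot U)$ is geometrically constant if and only if
$v(\rho)>-r$. Indeed, if $v(\rho)\leq-r$, it has a nontrivial reduction on the
smaller polydisc where $v(U_i)\geq-v(\rho)$. For $\omega\in\Theta_r^*$ we write
$\cL(\omega\cdot U)$ for $\cL(\hat\omega\cdot U)$.

\subsection{}\label{univ}
Let $B$ be a ring, complete for a valuation $v$, whose subring $B^\circ$ of
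integral elements is noetherian. Let $J$ be the Jacobson radical of $B^\circ$.
Consider homomorphisms $f_1,f_2\colon K\to B$ such that $f_1$ preserves $v$,
\[
f_2(y)/f_1(y)\in1+J\ \ (y\in K^\times),\qquad
u_i:=f_2(z_i)/f_1(z_i)-1\ \text{ satisfies }v(u_i)\geq r .
\]
Let $e\colon\cA_K\to B$ be the continuous extension of $f_1$ with $e(U_i)=u_i$.
Then $f_2=e\circ\tau$. Indeed, the two maps agree on the $z_i$, and their ratio
on $K^{\times q}$ lies in $1+J^q$. So their difference at $y$ lies in
$f_1(y)J^q$ for every $q$, and it vanishes by Krull's theorem. In particular, the
pair $(\cA_L,\tau)$ does not depend on the coordinates when $r\in v(L^\times)$.

\begin{teo}[Abbes--Saito, Saito]\label{iso}
{\rm (i)} The group $G^r$ acts trivially on a finite $G$-set if and only if the
inverse image by $\tau$ of the corresponding covering is geometrically constant.

{\rm (ii)} The group $G^r/G^{r+}$ is abelian and killed by $p$. There is an
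injective $G$-equivariant homomorphism $\chi\mapsto\omega_\chi$ from its group of
characters to $\Theta_r^*$ with the following property. If $G^{r+}$ acts
trivially on a sheaf $V$, and $V=\bigoplus V_\chi$ is its decomposition under
$G^r$, then $\tau^*V$ is geometrically isomorphic to
$\bigoplus\cL(\omega_\chi\cdot U)^{\dim V_\chi}$.

{\rm (iii)} A character of $G$ of $p$-power order that is trivial on $G^r$ is a
finite tensor product of sheaves $\cL_j(x_j)$, with $x_j\in K^\times$ and
$p^jv(x_j)>-r$.
\end{teo}

Suppose that $F$ is finitely generated and that $r\in v(L^\times)$. The formal
completion of the dilatation $(X\times_k^{\log}S_L)_{(D)}$ of \cite{aml} 8.1,
for a divisor $D$ of valuation $r$, is the formal spectrum of $\cA_L^\circ$, and
the first projection induces $\tau$. Thus (i) is the definition of the filtration
(cf.\ \cite{aml} 13.10). Assertion (ii) is the isogeny theorem (\cite{saito09}
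1.24 and 1.25; \cite{clean} 6.13), and (iii) is \cite{aml} 9.12. The general case
follows, since $K$ is the completion of an unramified extension of a field with
finitely generated residue field.

\begin{defi}\label{type}
Let $\omega\in\Theta_r^*$. A nonzero sheaf $V$ on $K$ is {\em of type $\omega$}
if $G^{r+}$ acts trivially on it and the forms $\omega_\chi$ with $V_\chi\neq0$
are the conjugates of $\omega$ under $G$.
\end{defi}

For $\omega\neq0$, this means that $r$ is the only logarithmic slope of $V$ and
that the support ${\tt C}^{\log}_r(V)$ of \cite{aml} 8.6 is the orbit of
$\omega$. Our statements are invariant under $\omega\mapsto-\omega$, so the sign
convention for the Fourier transformation plays no role.

The form $\omega$ is fixed by $G$ if and only if $\tK(\omega)/\tK$ is purely
inseparable. In this case, by \ref{iso}, $V$ is of type $\omega$ if and only if
$\tau^*V$ is geometrically a sum of copies of $\cL(\omega\cdot U)$. Such types
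add under tensor products.

\begin{lem}\label{transport}
Let $\omega\in\Theta_r^*$ be fixed by $G$, and let $V$ be a nonzero sheaf on $K$.

{\rm (i)} If $V$ is of type $\omega$, then
$f_2^*V\simeq f_1^*V\otimes\cL(\sum f_1(\hat\omega_i)u_i)$ in the situation of
\eqref{univ}.

{\rm (ii)} If $V$ is of type $\omega$, its inverse image on any local field
containing $K$ has as its type the image of $\omega$.

{\rm (iii)} Let $\mK$ be the completed field of fractions of $\cA_K$. If
$\tau^*V\simeq V\otimes\cL(\omega\cdot U)$ on $\mK$, then $V$ is of type $\omega$.
\end{lem}

(i) The sheaf of homomorphisms from $V\otimes\cL(\omega\cdot U)$ to $\tau^*V$ is
geometrically constant. Since the rings $\cA_L=\cA_K\otimes_KL$ are domains, it
comes from $K$. The identity of $V$, a section of its restriction to $U=0$,
therefore extends to an isomorphism on $\cA_K$. We take the inverse image by $e$.

(ii) Apply (i) to the inclusion and to the Taylor expansion of the larger field,
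and use \eqref{tay1}.

(iii) We argue as in \cite{aml} 13.8. Choose $L$ trivializing $V$, containing the
coefficients of $\hat\omega$, and such that $r\in v(L^\times)$. Then $\tau^*V$ is
unramified at the generic point of the special fibre of the regular ring
$\cA_L^\circ$. By purity, it extends to a sheaf on $\cA_L^\circ$. This sheaf is a
sum of copies of $\cL(\omega\cdot U)$ at that generic point. The same holds on
the special fibre by normality, and on $\cA_L^\circ$ by completeness.

\begin{lem}[cf.\ \cite{aml} 12.2]\label{witt}
Let $a\in L^\times$ and $w\in\cA_L$ satisfy $v(w)>0$ and $p^jv(a)+2v(w)>0$. Then
$\cL_j(a(1+w))\simeq\cL_j(a)\otimes\cL(a^{p^j}w)$.
\end{lem}

We have $[a(1+w)]-[a]=(aQ_0(w),\dots,a^{p^j}Q_j(w))$, where the $Q_i$ are
polynomials with integral coefficients. The ghost components show that
$Q_i(w)\equiv w$ modulo $w^2$. Up to a Witt vector whose components have positive
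valuation, the difference is therefore $(0,\dots,0,a^{p^j}w)$. By completeness,
a Witt vector with such components defines a trivial torsor.

\subsection{}\label{rankone}
By \ref{witt} and \eqref{tay1}, for $x\in K^\times$ with $p^jv(x)>-2r$ we have
\begin{equation}\label{rk1}
\tau^*\cL_j(x)\simeq\cL_j(x)\otimes\cL(x^{p^j}\dlog x\cdot U).
\end{equation}
In particular, every Witt-exact form of degree $-r$ on $\tK$ is the type of a
sheaf of rank one.

\section{The rank theorem}\label{sec-main}

\subsection{}\label{hyp}
Let $K$ be a local field, $r>0$ a rational number and $\omega$ a nonzero element
of $\Theta_r^*$. We put $E=\tK(\omega)$ and denote by $\lambda$ the image of
$\omega\in E\otimes\Omega_{\tK}$ in $\Omega_E$. The nonzero coefficients of
$\omega$ have degree $-r$, so Definition \ref{split} applies. By a splitting
field of $\omega$ we mean a splitting field of $\lambda$. The {\em multiplicity}
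of a sheaf $V$ of type $\omega$ is the rational number $\rk(V)/[E:\tK]$. Let
$M(K,\omega)$ be the set of these multiplicities.

\begin{teo}\label{main}
Under the assumptions of \eqref{hyp}, an integer $N\geq1$ is the rank of a sheaf
of type $\omega$ if and only if
\[
N=[E_1:\tK]+\dots+[E_m:\tK]
\]
for some admissible splitting fields $E_1,\dots,E_m$ of $\omega$, not necessarily
distinct.
\end{teo}

The proof is given in Sections \ref{sec-proof} and \ref{sec-perf}. Recall that
every splitting field is admissible unless $p=2$ and $n(E)\leq2$. Any sheaf on
$K$ is the direct sum of a tame sheaf and of sheaves of nonzero types. The
theorem therefore describes all the possible supports, with their multiplicities.

\begin{cor}\label{cor1}
The elements of $M(K,\omega)$ are integers, and their greatest common divisor is
$p^{\mu(\lambda)}$. If $d\lambda$ has rank $2s$, they are divisible by $p^s$.
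Moreover, the following conditions are equivalent:

{\rm (i)} $\lambda$ is Witt-exact;

{\rm (ii)} there is a sheaf of type $\omega$ and multiplicity one;

{\rm (iii)} there is a sheaf of type $\omega$ and multiplicity prime to $p$.
\end{cor}

\begin{cor}\label{cor2}
Suppose that $F$ is separably closed, and that $p$ is odd or $n(E)\geq3$. The
ranks of the sheaves of type $\omega$ are exactly the positive multiples of
$p^{\mu(\lambda)}[E:\tK]$. If $[F:F^p]=p$, the least rank is $[E:\tK]$ when
$\lambda$ is Witt-exact, and $p[E:\tK]$ otherwise.
\end{cor}

Both corollaries follow from \ref{main} and \ref{index}.

\begin{exem}\label{example}
Let $t$ be a uniformizer, let $u_1,\dots,u_s,w_1,\dots,w_s$ be part of a
$p$-basis of $F$, and let $\omega=t^{-n}\sum u_i\,dw_i$ with $n,s\geq1$. The form
$d\omega$ has rank $2s$, and $\tK(w_1^{1/p},\dots,w_s^{1/p})$ is a splitting
field. If $p$ is odd or $n\geq3$, the possible ranks are therefore the positive
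multiples of $p^s$.

Now let $p=2$, $n\leq2$ and $s=1$. A quadratic extension of level at least $3$
exists only for $n=2$. It is then ramified, so it does not kill
$d\omega=t^{-2}du_1\wedge dw_1$. Thus $\omega$ has a quadratic splitting field,
but no admissible one. By \ref{conv}(ii), the possible ranks are $4,6,8,\dots$
\end{exem}

\section{The Legendre transformation}\label{sec-leg}

\subsection{}\label{disc}
Let $\co$ be a complete discrete valuation ring of characteristic $p$ with
uniformizer $\pi$. Let $R_\co$ be the henselization of $\co[Z]$ at $(\pi,Z)$,
$\hR_\co$ its $\pi$-adic completion, and $\fm$ the maximal ideal of $\hR_\co$.
Sheaves on $R_\co[1/\pi]$ and on $\hR_\co[1/\pi]$ form equivalent categories
(\cite{elkik} Th\'eor\`eme 5). For such a sheaf $\cG$, let $\Psi^i(\cG)$ be the
cohomology of the geometric generic fibre of $\Spec(R_\co)$, that is, the stalk
of the nearby cycles at the origin. It is a sheaf on $\co[1/\pi]$, and its
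formation commutes with extensions of $\co$ (\cite{sga} 3.2 and 3.7).

\begin{teo}[Deligne, Kato, Hu]\label{dk}
Suppose that the residue field of $\co$ is algebraically closed, and let $\cK$ be
the field of fractions of $R_\co$, completed for the $\pi$-adic valuation.
Suppose that the restriction of $\cG$ to $\cK$ is of type $\pi^{-n}g\,dZ$, where
$n\geq1$ and $g$ is a nonzero element of the perfection of the residue field of
$\cK$. Then $\rk\Psi^1(\cG)=\rk(\cG)\cdot\ord_Z(g)$.
\end{teo}

This is the case of \cite{hu} Theorem 11.9 where the curve is smooth and the
sheaf has neither horizontal ramification nor a tame part along the special
fibre. The formula there computes $\rk\Psi^0-\rk\Psi^1$ after a finite extension
of $\co$. By \ref{transport}(ii), such an extension preserves the type. As the
type is nonzero, this also shows that $\Psi^0(\cG)=0$.

\subsection{}\label{leg}
Let $K$ be a local field with coordinates $z=z_1,z_2,\dots,z_d$, and $K_0$ a
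local subfield with coordinates $z_2,\dots,z_d$. We assume that $\tilde z$ is
transcendental over $\tK_0$, and that $\tK$ is separable algebraic over
$\tK_0(\tilde z)$. Let
\[
\omega=\xi\,d\tilde z+\sum_{i\geq2}\omega_i\dlog\tilde z_i\in\Theta_r^*
\]
be a form such that $E=\tK(\omega)$ is purely inseparable over $\tK$, and $\xi$
is transcendental over $\tK_0$.

Give $K_0(x)$ the Gauss valuation with $v(x)=\deg\xi$, and identify $\tilde x$
with $\xi$. Let $K'$ be the completed tame extension of this field whose graded
field is the separable closure of $\tK_0(\xi)$ in $E$. It is a local field with
coordinates $x,z_2,\dots,z_d$, and $E/\tK'$ is finite and purely inseparable. Put
\[
\omega'=-\tilde z\,d\xi+\sum_{i\geq2}\omega_i\dlog\tilde z_i
\in E\otimes\Omega_{\tK'} .
\]
The field $E$ is both separable and purely inseparable over $\tK'(\omega')$, so
$E=\tK'(\omega')$. The images of $\omega$ and $\omega'$ in $\Omega_E$ differ by
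$d(\tilde z\xi)$.

\begin{prop}\label{legendre}
Under the assumptions of \eqref{leg}, we have $M(K,\omega)=M(K',\omega')$.
\end{prop}

The construction \eqref{leg}, applied to $(K',\omega')$, gives back $(K,\omega)$
with the coordinate $-z$. It is therefore enough to attach to a sheaf $V$ of type
$\omega$ a sheaf $W$ of type $\omega'$ with the same multiplicity.

Let $K''$ be a finite purely inseparable extension of $K'$ whose graded field
contains $E$, and $\co$ its ring of integers. Choose $c\in K''$ with
$\tilde c=\tilde z$. There is a $K_0$-homomorphism $f\colon K\to\hR_\co[1/\pi]$
such that $f(z)=c(1+Z)$ and
\begin{equation}\label{fcong}
f(y)\in y''(1+\fm)\quad\text{whenever }y\in K^\times,\ y''\in K''^{\times},\
\tilde y=\tilde y''.
\end{equation}
Indeed, \eqref{fcong} holds on $K_0[z]$ because $\tilde c$ is transcendental over
$\tK_0$. So $f$ is defined on $K_0(z)$ and on its completion. It extends to tame
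extensions by Hensel's lemma, and then to $K$ by continuity. We put
\[
\cG=f^*V\otimes\cL(-xf(z)),\qquad W=\Psi^1(\cG),
\]
and regard $W$ as a sheaf on $K'$.

We first compute the rank of $W$. For this we extend $\co$ to a ring with
algebraically closed residue field, with ramification index divisible by $p$.
This kills $\dlog\tilde y$ for all $y\in K''^\times$. By \ref{transport}(ii), the
restriction of $\cG$ to $\cK$ is of type $(\tilde f(\xi)-\xi)\,\tilde z\,dZ$,
where $\tilde f$ is the map induced by $f$ on the perfections of the graded
fields. Choose a power $q$ of $p$ with $h=\xi^q\in\tK$. Let $Q$ and $Q_0$ be the
fields of fractions of $\tK$ and $\tK_0$. On $Q$, the map $\tilde f$ is the
Taylor expansion $Q\to Q[[Z]]$ over $Q_0$ that sends $\tilde z$ to
$\tilde z(1+Z)$. It identifies $Q[[Z]]$ with the completion of $Q\otimes_{Q_0}Q$
along the diagonal. Hence $Q[[Z]]/(\tilde f(h)-h)$ is the local ring of
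$Q\otimes_{Q_0(h)}Q$ at the diagonal, and
\[
q\cdot\ord_Z(\tilde f(\xi)-\xi)=[\tK:\tK_0(h)]_i<\infty .
\]
Computing $[E:\tK_0(h)]_i$ in two ways gives
$[E:\tK]\,[\tK:\tK_0(h)]_i=q\,[E:\tK']$. By \ref{dk}, we obtain
\[
\rk(W)/[E:\tK']=\rk(V)/[E:\tK].
\]

It remains to find the type of $W$. Let $\mK$ be the field of
\ref{transport}(iii) for $K'$, and let $\iota_1,\iota_2\colon K'\to\mK$ be the
inclusion and the Taylor expansion. After a finite purely inseparable extension
of $\mK$, both maps extend to $K''$. We identify $K''$ with its image by
$\iota_1$. Let $f_1,f_2\colon K\to\hR_{\co_\mK}[1/\pi]$ and $\cG_1,\cG_2$ be
deduced from $f$ and $\cG$ by these two extensions of scalars, so that
$\iota_j^*W=\Psi^1(\cG_j)$. We transform $f_2$ and $\cG_2$ by the
$\co_\mK$-automorphism of $R_{\co_\mK}$ that multiplies $1+Z$ by the principal
unit $c/\iota_2(c)$. This does not change $\Psi^1(\cG_2)$, and now
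\[
f_2(z)=f_1(z),\qquad f_2(z_i)=f_1(z_i)(1+U_i)\quad(i\geq2),\qquad
\iota_2(x)=x(1+U_1).
\]
By \eqref{fcong}, the maps $f_1$ and $f_2$ satisfy the assumptions of \ref{univ}.
Lemma \ref{transport}(i) gives $\cG_2\simeq\cG_1\otimes\cL(b)$, with
\[
b=-xc(1+Z)U_1+\sum_{i\geq2}f_1(\hat\omega_i)U_i .
\]
The element $b$ lies in the perfection of the henselian local ring
$\hR_{\co_\mK}$. By \eqref{fcong}, it is congruent to the constant
$\hat\omega'\cdot U$ modulo the maximal ideal. So $\cL(b)$ is the inverse image
of the sheaf $\cL(\omega'\cdot U)$ on $\mK$. It follows that
$\iota_2^*W\simeq\iota_1^*W\otimes\cL(\omega'\cdot U)$, and $W$ is of type
$\omega'$ by \ref{transport}(iii).

\subsection{}\label{clifford}
Under the assumptions of \eqref{hyp}, the stabilizer of $\omega$ in $G$
corresponds to the tame extension $K_\omega$ whose graded field is the separable
closure of $\tK$ in $E$. A tame extension has the same groups $G^r$ as $K$, and
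the coordinates and the Taylor expansion of $K$ extend to it. By Clifford's
theorem, the sheaves of type $\omega$ on $K$ are exactly those induced from
sheaves of type $\omega$ on $K_\omega$. Hence $M(K,\omega)=M(K_\omega,\omega)$.

\begin{prop}\label{reduce}
Under the assumptions of \eqref{hyp}, suppose that $F$ is not perfect. There are
a local field $K'$ with $\tK'=E$ and a nonzero form $\omega'\in\Omega_E$ of degree
$-r$ such that $\omega'-\lambda$ is exact and $M(K,\omega)=M(K',\omega')$.
\end{prop}

By \ref{clifford}, we may assume that $E/\tK$ is purely inseparable. If
$\Omega_{E/\tK}=0$, then $E=\tK$. Otherwise we construct a Legendre transformation
that lowers the rank of $\Omega_{E/\tK}$; the proposition then follows from
\ref{legendre} by induction.

Choose a nonzero element $\kappa$ of the kernel of
$E\otimes\Omega_{\tK}\to\Omega_E$. On the $F$-vector space of the derivations
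$\partial$ of degree $0$ of $\tK$, consider the two linear maps
\[
\partial\mapsto\kappa(\partial)\in E,\qquad
\partial\mapsto d(\omega(\partial))\in\Omega_{E/\tK}.
\]
Both are nonzero, the second because the coefficients of $\omega$ generate $E$.
Take coordinates $z,z_2,\dots,z_d$ where $z_d$ is a uniformizer and the others
are units, and let $\partial=\partial/\partial\tilde z$. For units $a_i$, we may
replace $z_i$ by $z_i+a_i^pz$ for $1<i<d$, and $z_d$ by $z_d(1+a_d^pz)$. As $F$
is infinite, the resulting derivations are Zariski dense in the hyperplane
$\partial\tilde z=1$. So we may assume that neither map vanishes at $\partial$.

Let $K_0$ be the closure of $k(z_2,\dots,z_d)$ in $K$, and $\xi=\omega(\partial)$.
A $p$-basis of $F$ is a separating transcendence basis over $k$, so $\tK$ is
separable algebraic over $\tK_0(\tilde z)$. If $\xi$ is algebraic over $\tK_0$,
we replace $z$ by $z^{p+1}$, which divides $\partial$ and $\xi\neq0$ by
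$\tilde z^p$. All the assumptions of \ref{leg} are now satisfied. Since
$\kappa(\partial)\neq0$, the form $d\tilde z$ is a combination in $\Omega_E$ of
the $\dlog\tilde z_i$ with $i\geq2$. Hence $\Omega_{E/\tK'}$ is the quotient of
$\Omega_{E/\tK}$ by the nonzero element $d\xi$.

\section{Construction of sheaves}\label{sec-cons}

\begin{lem}\label{lift}
Let $K$ be a local field with coordinates, $r>0$ a rational number, and
$E'\subset\bE$ a finite purely inseparable extension of $\tK$. Put
$\varepsilon=\varepsilon(E')$, and suppose that $p(r-\varepsilon)>r$. There are a
separable extension $L$ of $K$ with $\tL=E'$ and an extension
$\tau_L\colon L\to\cA_L$ of $\tau$ such that, for all $y\in L^\times$, the
constant term of $\tau_L(y)$ is $y$ and $v(\tau_L(y)/y-1)\geq r-\varepsilon$.
\end{lem}

The elements of degree $\varepsilon$ generate $E'$. So we can choose among them a
relative $p$-basis $\bar y_1,\dots,\bar y_c$ of $E'$ over $\tK$; it generates
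$E'$ over $\tK$. Let $q_i/p$ be the degree of $\bar y_i^p$ over
$\tK(\bar y_1^p,\dots,\bar y_{i-1}^p)$. Then $\prod q_i=[E':\tK]$, and
$\bar y_i^{q_i}=\bar g_i(\bar y_1^p,\dots,\bar y_{i-1}^p)$ for a polynomial
$\bar g_i$ over $\tK$ whose terms all have degree $q_i\varepsilon$. Lift its
nonzero coefficients to get a polynomial $g_i$ over $K$. Choose successively
$y_i\in\oK$ satisfying the separable equations
\begin{equation}\label{eqL}
y_i^{q_i}=g_i(y_1^p,\dots,y_{i-1}^p)\,(1+y_i).
\end{equation}
By induction, $v(y_i)=\varepsilon$ and $\tilde y_i=\bar y_i$. The field
$L=K(y_1,\dots,y_c)$ has degree at most $\prod q_i$, and $\tL\supset E'$. Hence
$\tL=E'$, the equations \eqref{eqL} present $L$, and the monomials $y^I$ with
$0\leq I_i<q_i$ form an orthogonal basis of $L$ over $K$.

We look for $\tau_L(y_i)$ in the form $y_i(1+W_i)$, where $W_i\in\cA_L$ has no
constant term and $v(W_i)\geq r-\varepsilon$. Suppose that $W_1,\dots,W_{i-1}$
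have been found. Since $p(r-\varepsilon)>r$, the map $\tau_L$ multiplies
$g_i(y_1^p,\dots,y_{i-1}^p)$ by $1+\gamma$, where $\gamma$ has no constant term
and $v(\gamma)\geq r$. The equation for $W_i$ is
\[
W_i=\frac{1+y_i}{y_i}\cdot\frac{W_i^{q_i}-\gamma}{1+\gamma}.
\]
As $q_i$ is a power of $p$ with $q_i(r-\varepsilon)>r$, the right-hand side is a
contraction of the set of series without constant term and of valuation at least
$r-\varepsilon$. This gives $W_i$. The estimate for arbitrary $y$ follows by
orthogonality.

\begin{prop}\label{exist}
Let $\omega\in\Omega_{\tK}$ be a nonzero form of degree $-r$, and $E'$ a splitting
field of $\omega$ with $n(E')>p/(p-1)$. There is a sheaf of type $\omega$ and of
rank $[E':\tK]$.
\end{prop}

Induction from a tame extension preserves the type $\omega$. We may therefore
assume that $E'/\tK$ is purely inseparable. The assumption on $n(E')$ is then
that of \ref{lift}, which provides $L$ and $\tau_L$. Write $\omega$ as in
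\eqref{phase1}, lift $c_\alpha$ to $\hat c_\alpha\in L$, and put
\begin{equation}\label{chi0}
\hat a_\alpha=z^{I_\alpha}\hat c_\alpha^p,\qquad
\chi_0=\bigotimes_\alpha\cL_{j_\alpha}(\hat a_\alpha).
\end{equation}
The series $\tau_L(\hat a_\alpha)/\hat a_\alpha-1-\dlog z^{I_\alpha}\cdot U$ has
valuation greater than $r$. By \ref{witt}, we get
$\tau_L^*\chi_0\simeq\chi_0\otimes\cL(\omega\cdot U)$.

Let $V=\Ind_L^K\chi_0$. Applying the $K$-embeddings $\sigma\colon L\to\oK$ to the
coefficients of $\tau_L$, we obtain $[L:K]$ distinct extensions of $\tau$. So
$\tau^*V$ is geometrically the direct sum of the sheaves $(\sigma\tau_L)^*\chi_0$.
Each of them is geometrically isomorphic to $\cL(\omega\cdot U)$. Hence $V$ is of
type $\omega$.

\section{Primitive sheaves}\label{sec-prim}

\subsection{}\label{prim}
In this section, $r\in v(K^\times)$ is positive, and $\omega\in\Omega_{\tK}$ is a
form of degree $-r$, possibly zero. Let $V$ be an irreducible sheaf of type
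$\omega$ that is not induced from a proper extension of $K$. We recall its
structure (cf.\ \cite{rigby,koch}).

By Clifford's theorem, $V|_P$ is isotypic, and every abelian normal subgroup of
the image of $G$ consists of scalars. Let $\bar P$ be the image of $P$, and $A$
the quotient of $\bar P$ by its centre. The group $\bar P$ has nilpotency class at
most $2$, since otherwise the last noncentral term of its lower central series
would be abelian. If $A$ had exponent $p^e$ with $e\geq2$, the inverse image of
$p^{e-1}A$ would be abelian and noncentral. So $A$ is an $\mF_p$-vector space,
on which the commutator defines a $G$-invariant symplectic form
$\langle\ ,\ \rangle$. Let $2s$ be its dimension. The irreducible constituent of
$V|_P$ has dimension $p^s$, so $p^s$ divides $\rk(V)$. The projection
$\eta\colon P\to A$ is $G$-equivariant. It is trivial on $G^r$, which acts on $V$
by scalars.

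Let $K^t$ be the maximal tame extension of $K$. We let $G$ act diagonally on
$A\otimes_{\mF_p}K^{\rm sep}$. We equip this space with the bilinear extension of
$\langle\ ,\ \rangle$, with the map $\varphi=1\otimes{\rm Frob}$, and with the
valuation given by the least valuation of the coordinates in a basis of $A$. The
invariants $D=(A\otimes K^t)^G$ form a symplectic $K$-vector space of dimension
$2s$, stable under $\varphi$.

\begin{lem}\label{cocycle}
There are an element $y\in A\otimes K^{\rm sep}$ and a $K^t$-linear projection
$\pr\colon K^t(y)\to K^t$ that does not lower valuations, such that
\[
gy-y=\eta(g)\ \ (g\in P),\qquad a:=\varphi y-y\in D,\qquad
\pr(y)=0,\qquad v(y)>-r/p .
\]
\end{lem}

The group $G/P$ has $p$-cohomological dimension at most $1$, so $\eta$ extends to
a cocycle $G\to A$. By Hilbert's theorem 90, this cocycle is $g\mapsto gy-y$ for
some $y$, and then $\varphi y-y\in D$. Let $K_y$ be the fixed field of the
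stabilizer of $y$. Since $P$ acts transitively on the orbit $y+A$, the field
$K_y$ is linearly disjoint from $K^t$, and $K^tK_y=K^t(y)$. Its graded field is
purely inseparable over $\tK$. An orthogonal basis of $K_y$ over $K$ containing
$1$ therefore remains orthogonal over $K^t$. Let $\pr$ be the coefficient of $1$.
It commutes with the stabilizer of $y$, which surjects onto $G/P$. So
$\pr(y)\in D$, and we replace $y$ by $y-\pr(y)$.

Each coordinate of $\eta$ is an Artin--Schreier character of a finite tame
extension, trivial on $G^r$. Represent it by an element $b$ that is integral or
whose initial form is not a $p$-th power. In the second case, $\cL(b)$ has the
nonzero type $d\tilde b$, so $v(b)>-r$. Hence there is $y^0\in y+A\otimes K^t$
with $v(y^0)>-r/p$. As $y=y^0-\pr(y^0)$, we have $v(y)>-r/p$.

\subsection{}\label{symcoord}
Choose symplectic coordinates on $A$, and write $y=(y_i,y_i')$ and
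$a=(a_i,a_i')$, with $1\leq i\leq s$. We have $v(a)>-r$ and
$\langle y,da\rangle=\sum(y_i\,da_i'-y_i'\,da_i)$. In what follows, $K_1$ is a
sufficiently large finite tame Galois extension of $K$.

\begin{prop}\label{congr}
There is a Witt-exact form $\rho\in\Omega_{K_1}$ such that
\begin{equation}\label{congr1}
v\Bigl(\rho-\sum_ia_i'\,da_i-\hat\omega\Bigr)>-r,\qquad
v(\langle y,da\rangle)>-r .
\end{equation}
\end{prop}

Consider the sheaf $V_0=\bigotimes_i\Ind_{K_1(y_i)}^{K_1}\cL(a_i'y_i)$ of rank
$p^s$ on $K_1$. The substitution $y_i\mapsto y_i+1$ twists $\cL(a_i'y_i)$ by
$\cL(a_i')$. So the projective representation of $P$ on $V_0$ factors through
$A$, and its commutator pairing is that of $V$, for a suitable identification of
$\mu_p(\Lambda)$ with $\mF_p$ which we fix. A nondegenerate pairing belongs to a
single irreducible projective representation. Hence $V$ is, on $K_1$, a sum of
copies of $V_0\otimes\chi$, for a character $\chi$ of $p$-power order.

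We compute $\tau^*V_0$. The series $\delta_i=\tau(a_i)-a_i$ and
$\delta_i'=\tau(a_i')-a_i'$ have positive valuation. Put
$\Delta_i=-\sum_{j\geq0}\delta_i^{p^j}$, so that $\Delta_i^p-\Delta_i=\delta_i$.
The extensions of $\tau$ to $K_1(y_i)$ send $y_i$ to $y_i+j+\Delta_i$, with
$j\in\mF_p$. We have
\begin{gather*}
\tau(a_i')(y_i+j+\Delta_i)=a_i'(y_i+j)+y_i\delta_i'+a_i'\Delta_i
+\delta_i'(j+\Delta_i),\\
a_i'\Delta_i=(y_i'\Delta_i)^p-y_i'\Delta_i-y_i'^p\delta_i .
\end{gather*}
In the first line, the first term is constant and the last has positive
valuation. By \eqref{tay1}, $\delta_i-da_i\cdot U$ and $\delta_i'-da_i'\cdot U$
have valuation greater than $r$, while $y_i$ and $y_i'^p$ have valuation greater
than $-r$. So $\tau^*V_0$ is geometrically a sum of copies of
$\cL(\theta_0\cdot U)$, where
\[
\theta_0=\sum_i(y_i\,da_i'-y_i'^p\,da_i)=\langle y,da\rangle-\sum_ia_i'\,da_i .
\]

As $v(\theta_0)>-2r$, we can choose a rational number $r'<2r$ greater than $r$
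and than $-v(\theta_0)$. On the polydisc attached to $r'$, both $\tau^*V$ and
$\tau^*V_0$ are geometrically constant. So $\chi$ is trivial on $G^{r'}$. By
\ref{iso}(iii) and \eqref{rk1}, on the polydisc attached to $r$ the sheaf
$\tau^*\chi$ is geometrically isomorphic to $\cL(\rho\cdot U)$, for a Witt-exact
form $\rho\in\Omega_{K_1}$. Since $V$ is of type $\omega$, we conclude from
\ref{taylor} that $v(\theta_0+\rho-\hat\omega)>-r$. Finally,
$\pr\langle y,da\rangle=0$. Applying $\pr$ and $1-\pr$ to the coefficients gives
the two inequalities.

\begin{prop}\label{lagr}
Let $H$ be a Lagrangian subspace of $D$, and $K_H$ the extension of $K$ generated
by the elements $\langle\varphi^2w,a\rangle^{1/p}$, for $w\in H$. Then $\tK_H$ is a
splitting field of $\omega$, and its degree over $\tK$ divides $p^s$.
\end{prop}

Complete a basis of $H$ to a symplectic basis of $D$. Its image by $\varphi^2$ is
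a symplectic basis of $A\otimes K_1$, made of invariant vectors with coordinates
in $K_1^{p^2}$. Pairing it with $a$ gives new symplectic coordinates $(b_i,b_i')$
of $a$. They lie in $K$, and $K_H=K(b_1^{1/p},\dots,b_s^{1/p})$.

The forms $\sum a_i'\,da_i$ and $\sum b_i'\,db_i$ are the values at $(a,da)$ of
two bilinear forms with coefficients in $K_1^{p^2}$ and with the same
antisymmetrization. Their difference is thus a sum of terms
$\gamma^{p^2}(u\,du'+u'\,du)$ and $\gamma^{p^2}u\,du$, with $\gamma,u,u'\in K_1$.
The former are exact, and so are the latter for odd $p$. For $p=2$, the form
$\gamma^4u\,du=(\gamma^2u)\,d(\gamma^2u)$ is Witt-exact. Hence
$\rho-\sum a_i'\,da_i$ becomes Witt-exact over $K_1K_H$. By \eqref{congr1} and
\ref{lead}, the graded field of $K_1K_H$ splits $\omega$. It is separable over
$\tK_H$, which therefore splits $\omega$ too.

\section{The prime two}\label{sec-two}

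\subsection{}
In this section $p=2$. As before, $r\in v(K^\times)$ is positive and
$\omega\in\Omega_{\tK}$ has degree $-r$. We show that, in level at most $2$, a
sheaf of type $\omega$ forces a splitting field that is either more ramified or
smaller than the one found so far.

\begin{prop}\label{twoA}
Under the assumptions of \eqref{prim}, suppose that $n(\tK)\leq2$ and $s\geq1$.
Then $\omega$ has a splitting field of level at least $3$ and of degree dividing
$2^s$, or a splitting field of degree dividing $2^{s-1}$.
\end{prop}

For $u\in D$, put $b_u=\langle\varphi u,a\rangle\in K$ and $\nu(u)=v(db_u)/2$. Let
$\partial_1,\dots,\partial_d$ be the derivations dual to the $\dlog z_i$. Then
$\partial_ia\in D$, and
\begin{equation}\label{nu1}
2\nu(u)=\min_iv\langle\varphi u,\partial_ia\rangle\geq2v(u)-r .
\end{equation}
We have $\langle u,y\rangle^2=b_u+\langle\varphi u,y\rangle$, so that
$b_u=\pr(\langle u,y\rangle^2)$ and $\nu(u)\geq v\langle u,y\rangle$. By the
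second inequality of \eqref{congr1},
\begin{equation}\label{nu2}
\nu(\partial_ia)>-r .
\end{equation}

Suppose first that $v(db_{\varphi w})$ is finite and not in $r\mZ$, for some
$w\in D$. Then $n(\tK)=2$. After subtracting a square, $b_{\varphi w}$ has
valuation $v(db_{\varphi w})$, so its square root generates a ramified extension.
If $H$ contains $w$, the splitting field $\tK_H$ of \ref{lagr} has level at least
$4$, and we are done. We assume from now on that
$\nu(\varphi D)\subset\frac r2\mZ\cup\{\infty\}$.

We claim that there are $u_1\in\varphi D$ and $u_1'\in D$ such that
\begin{equation}\label{pair}
\langle u_1,u_1'\rangle=1,\qquad\nu(u_1)+\nu(u_1')>-r/2 .
\end{equation}
Suppose not. Then $\nu$ is finite on the nonzero elements of $\varphi D$, and
$v\langle u,u'\rangle\geq r/2+\nu(u)+\nu(u')$ for all $u\in\varphi D$ and
$u'\in D$. For $w\neq0$, \eqref{nu1} and \eqref{nu2} give
$2\nu(w)>\nu(\varphi w)-r/2$. Both $2\nu(w)$ and $\nu(\varphi w)$ lie in
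$\frac r2\mZ\cup\{\infty\}$, so $2\nu(w)\geq\nu(\varphi w)$. By iteration,
$\nu(w)\geq2^{-j}\nu(\varphi^jw)\geq v(w)-2^{-j-1}r$ for all $j$. Thus
$\nu\geq v$. Now take $u_1\neq0$ in $\varphi D$, and $u\in A\otimes K_1$ with
$\langle u_1,u\rangle=1$ and $v(u)=-v(u_1)$. As $K_1/K$ is tame, there is an
integral element $c\in K_1$ of trace $1$. The trace $u_1'\in D$ of $cu$ satisfies
\eqref{pair}. This contradiction proves the claim.

Write $u_1=\varphi w$, and choose a Lagrangian $H$ containing $w$. Complete
$(u_1,u_1')$ to a symplectic basis $(u_i,u_i')$ of $D$ such that $u_1,\dots,u_s$
span the same subspace as $\varphi H$. Then $K_H$ is generated by the square
roots of the $b_{u_i}$. Let $E'=\tK_H$, and let $E''$ be the graded field of
$K(b_{u_2}^{1/2},\dots,b_{u_s}^{1/2})$. The vectors $\varphi u_i,\varphi u_i'$
form a symplectic basis killed by $d$, so
\[
\sum_ida_i\wedge da_i'=\sum_idb_{u_i}\wedge db_{u_i'} .
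\]
By \eqref{pair}, the first term on the right has valuation greater than $-r$.
Differentiating the first form in \eqref{congr1}, we see that $\omega$ becomes
closed over $E''$.

If $n(E')\geq3$, or if $E''$ splits $\omega$, we are done. Otherwise
$[E':E'']=2$, and $\rC\omega\in\Omega_{E''}$ is nonzero of degree $-r/2$. Hence
$\varepsilon(E')=\varepsilon(E'')=r/2$. Lemma \ref{conv}(i), applied to
$\rC\omega$, gives a ramified quadratic extension of $E''$ that splits
$\rC\omega$, and therefore $\omega$. It has level $4$, and its degree divides
$2^s$.

\begin{prop}\label{twoB}
Let $L$ be a finite separable extension of $K$ with $n(\tL)\leq2$. Let $V_1$ be a
sheaf on $L$ on which wild inertia acts by scalars, and suppose that
$V=\Ind_L^KV_1$ is of type $\omega$. Then $\tK\tL^2$ splits $\omega$.
\end{prop}

We may replace $K$ by its maximal tame extension in $L$, and so assume that
$\tL/\tK$ is purely inseparable. The group $G^r$ acts on $V$ by scalars, so it
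acts trivially on $\Hom_K(L,\oK)$. By \ref{iso}(i), the covering
$L\otimes_{K,\tau}\cA_L$ of $\cA_L$ is geometrically constant. As in the proof of
\ref{transport}(i), it comes from $L$. Hence $\tau$ extends to
$\tau_L\colon L\to\cA_L$, where $\tau_L(y)$ has constant term $y$. For $y\neq0$,
the series $\tau_L(y)$ is a unit, so $v(\tau_L(y)/y-1)$ is positive. This
valuation lies in $v(L^\times)\cup\{\infty\}$, so it is at least $r/2$. Therefore
$y\mapsto\tau_L(y)-y$ induces a $\tK$-linear derivation $\delta\colon\tL\to\tL[U]$
of degree $r/2$, where $\deg U_i=r$.

We use the notation of \ref{kappa} for $\tL/\tK$. Let $Y$ be the component of
degree $-r/2$ of $\bE\otimes\Omega_{\tL/\tK}$, an $\oF$-vector space of dimension
$d-m$. Let $S$ be the component of degree $0$ of $\bE[U]$, a polynomial ring in
$d$ variables over $\oF$. The derivation defines a linear map
$\delta\colon Y\to S$. Lift \eqref{rel} to a relation
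$z_i=\sum z^I\hat c_{i,I}^2+h_i$ in $L$; then $v(h_i)\geq v(z_i)+r/2$. Applying
$\tau_L-1$, we get
\[
\kappa_i\cdot U=\sum_I\tilde z^I\delta(c_{i,I})^2+\delta(\bar h_i),
\]
where $\bar h_i$ is the class of $h_i$ in degree $v(z_i)+r/2$. So the algebra
generated by $\delta(Y)$ contains $d-m$ independent linear forms. It is algebraic
over the algebra generated by these forms, which is algebraically closed in $S$.
The two algebras are therefore equal, and $\delta$ maps a basis of $Y$ to part of
a system of variables of $S$. In particular,
\begin{equation}\label{inj}
\beta\in Y,\ g\in S,\ \delta(\beta)=g^2-g\quad\Longrightarrow\quad\beta=0 .
\end{equation}

The character of wild inertia on $V_1$ extends to a character $\chi$ of $2$-power
order of the Galois group of $L$, by the argument used in \ref{cocycle}. Thus
$V_1=\chi\otimes T$ with $T$ tame. By \ref{transport}(ii), the type of $\chi$ is
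the image of $\omega$. So $\tL$ splits $\omega$, by \ref{iso}(iii) and
\eqref{rk1}. Write $\omega$ as in \eqref{phase1}, and define $\chi_0$ by
\eqref{chi0}. The characters $\chi$ and $\chi_0$ have the same type. As
$\varepsilon(\tL)\geq r/2$, Theorem \ref{iso}(iii) allows us to assume, after
changing $T$, that $\chi=\chi_0\otimes\cL(x)$ with $x\in L$ and $v(x)\geq-r/2$.
Let $\bar x$ be the class of $x$ in degree $-r/2$.

Geometrically, $\tau_L^*V_1$ is a direct summand of $\tau^*V$. Also, $\tau_L^*T$
is geometrically constant, by \ref{transport}(i) applied to $L$, to $r/2$ and to
the zero form. So $\tau_L^*\chi$ is geometrically isomorphic to
$\cL(\omega\cdot U)$. On the other hand, by \ref{witt}, it is geometrically the
Artin--Schreier sheaf of an integral series whose reduction is
\[
\omega\cdot U+\sum_\alpha a_\alpha^{2^{j_\alpha}}
\bigl(\delta(c_\alpha)/c_\alpha\bigr)^2+\delta(\bar x).
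\]
Replacing the squares by their square roots and using \eqref{inj}, we find
\[
\sum_\alpha a_\alpha^{2^{j_\alpha-1}}\dlog c_\alpha+d\bar x=0
\quad\text{in }\bE\otimes\Omega_{\tL/\tK}.
\]
Transport this relation by Frobenius. It becomes
$\sum a_\alpha^{2^{j_\alpha}}\dlog(c_\alpha^2)+d(\bar x^2)=0$ in
$\tK\tL^2\otimes_{\tL^2}\Omega_{\tL^2/\tK^2}$, a module which maps to
$\Omega_{\tK\tL^2}$. In the latter we therefore have
\[
\omega=\sum_\alpha a_\alpha^{2^{j_\alpha}}\dlog a_\alpha+d(\bar x^2),
\]
which is Witt-exact.

\section{Proof of Theorem \ref{main}}\label{sec-proof}

\subsection{}
We suppose in this section that $F$ is not perfect. The theorem asserts that
$M(K,\omega)$ is the set of sums of degrees $[E':E]$ of admissible splitting
fields. By \ref{reduce}, we may assume that $E=\tK$, so that
$\omega=\lambda\in\Omega_{\tK}$. If $\omega$ is Witt-exact, then $\tK$ is an
admissible splitting field and every rank occurs \eqref{rankone}. We assume from
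now on that $\omega$ is not Witt-exact.

\subsection{}
Let $E'$ be an admissible splitting field. If $p=2$, then $n(E')\geq3$. If $p$ is
odd, we may assume $n(E')\geq2$ without changing the degree, by \ref{conv}(ii).
In both cases $n(E')>p/(p-1)$, and \ref{exist} gives a sheaf of type $\omega$ and
of rank $[E':\tK]$. Taking direct sums shows that the condition of the theorem is
sufficient.

\subsection{}
For the converse, the composition factors of a sheaf of type $\omega$ are of type
$\omega$. So it is enough to show that the rank $N$ of an irreducible sheaf $V$
of type $\omega$ is a multiple of the degree of an admissible splitting field.
Write $V=\Ind_L^KV_1$, with $V_1$ irreducible and not induced from a proper
extension of $L$. As $V_1$ is a subsheaf of $V|_L$, its type is the image of
$\omega$ in $\Omega_{\tL}$. Let $s$ be the integer attached to $V_1$ in
\ref{prim}; then $p^s[L:K]$ divides $N$. By \ref{lagr}, there is a splitting field
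containing $\tL$ whose degree over $\tK$ divides $N$. It is admissible if $p$ is
odd or $n(\tL)\geq3$.

Suppose that $p=2$ and $n(\tL)\leq2$. By \ref{conv}(ii), it is also enough to find
a splitting field $E'$ such that $2[E':\tK]$ divides $N$. If $s\geq1$, we conclude
by \ref{twoA}, applied over $L$. If $s=0$, then $\tK\tL^2$ is a splitting field,
by \ref{twoB}. Since $\omega$ is not Witt-exact, $\tL$ is not separable over
$\tK$. So $[\tL:\tK\tL^2]$ is even, and we take $E'=\tK\tL^2$.

\section{Local fields with perfect residue field}\label{sec-perf}

\subsection{}
It remains to prove \ref{main} when $F$ is perfect, where it follows from
classical results. Let $t$ be a uniformizer, and normalize $v$ by $v(t)=1$. By
\ref{clifford}, we may assume that $E/\tK$ is purely inseparable, of degree $q$.
Then
\[
\omega=(ct^{-n})^{1/q}\dlog t,\qquad c\in F^\times,\quad r=n/q,
\]
and $p\nmid n$ if $q>1$. If $q=1$, write $n=p^jn'$ with $p\nmid n'$. Then
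$\omega=x^{p^j}\dlog x$ for $x=(-c/n')^{1/p^j}t^{-n'}$, and we conclude by
\ref{rankone}. If $q>1$, then $\lambda=0$, and we must show that the ranks are the
positive multiples of $q$. If $V$ is of type $\omega$, its Swan conductor
$r\cdot\rk(V)$ is an integer, so $q$ divides $\rk(V)$.

\subsection{}
The Kloosterman sheaf of rank $q$ over $\mF_p$, reduced modulo $\ell$, gives at
infinity a sheaf $V_0$ on $\mF_p((t_0))$ of rank $q$ with the single slope
$v(t_0)/q$ (\cite{katz} 4.1.1 and Chapter 1). By the integrality of Swan
conductors, $V_0$ stays irreducible over every tame extension. Its type is
therefore fixed by the Galois group, and equals $\gamma t_0^{-1/q}\dlog t_0$ for
some $\gamma\in\mF_p^\times$. Embed $\mF_p((t_0))$ in $K$ by
$t_0\mapsto\gamma nc^{-1}t^n$. By \ref{transport}(ii), the inverse image of $V_0$
is a sheaf of rank $q$ and of type $\omega$. This completes the proof.

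\end{document}
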